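# A short proof of the Besov regularity theorem for random wavelet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horst, Jahn and Voigtlaender determined when a wavelet series on $\mathbb R^d$ with weighted i.i.d. coefficients lies almost surely in $B^s_{p,q}$, and when its quasi-norm has finite power or exponential moments. We give a short proof for all $0<p,q\le\infty$. All sufficiency statements follow from one tail inequality, proved with Chebyshev's inequality. Necessity follows from one application of Minkowski's inequality. The proof also weakens the hypotheses on the coefficients to optimal ones.

## 1. The theorem

### Setting

Fix $d,k\in\mathbb N$, $s\in\mathbb R$ and $p,q\in(0,\infty]$. We write $|x|$ for the maximum norm on $\mathbb R^d$ and put $1/\infty=0$.

Let $\psi_F,\psi_M\in C^k(\mathbb R)$ be a real, compactly supported orthonormal scaling function and wavelet, with $\psi_M$ orthogonal to polynomials of degree at most $k$. Put $T_0=\{F\}^d$ and $T_j=\{F,M\}^d\setminus T_0$ for $j\ge1$. Let $J$ be the set of triples $i=(j,t,m)$ with $j\ge0$, $t\in T_j$ and $m\in\mathbb Z^d$. The functions

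$$
\Psi_{0,t,m}(x)=\prod_{n=1}^d\psi_F(x_n-m_n),\qquad
\Psi_{j,t,m}(x)=2^{(j-1)d/2}\prod_{n=1}^d\psi_{t_n}(2^{j-1}x_n-m_n)\quad(j\ge1)
$$

form an orthonormal basis of $L_2(\mathbb R^d)$.

For an array $x$ with rows indexed by $(j,t)$, let $\|x\|_{p,q}\in[0,\infty]$ be the $\ell_q$ quasi-norm of the $\ell_p$ quasi-norms of its rows. The sequence space $b^s_{p,q}$ is defined by finiteness of

$$
\|e\|=\big\|\big(2^{j(s+d/2-d/p)}e_{j,t,m}\big)\big\|_{p,q}.
$$

Put $\sigma=d\max(1/p-1,0)$. We use one fact about the Besov space $B^s_{p,q}=B^s_{p,q}(\mathbb R^d)$. It is deterministic, and it is also the starting point of [5].

**Wavelet characterization** ([8, Theorem 1.26], with weight $1$). *Suppose that*

$$
k>\max(s,\sigma-s).\tag{B}
$$

*For $e\in b^s_{p,q}$ the series $\sum_i e_i\Psi_i$ converges unconditionally in $\mathcal S'(\mathbb R^d)$. The map $e\mapsto\sum_i e_i\Psi_i$ is an isomorphism of quasi-Banach spaces from $b^s_{p,q}$ onto $B^s_{p,q}$.*

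Now fix $\alpha,\beta,\gamma,\theta\in\mathbb R$. Put $\beta_0=\gamma$ and $\beta_j=\beta$ for $j\ge1$. Let $(\xi_i)_{i\in J}$ be independent copies of a real random variable $X$, and define

$$
\omega_{j,m}=1+2^{-j}|m|,\qquad
h_{j,t,m}=2^{j\alpha}(j+1)^\theta\,\omega_{j,m}^{\beta_j},\qquad
a_i=h_i\xi_i .
$$

The random wavelet series is $f=\sum_i a_i\Psi_i$. With $\tau=s+d/2+\alpha$, "Property A" of [5] reads

$$
\max(\beta,\gamma)<-d/p,\qquad\text{and either }\ \tau<0\ \text{ or }\ (\tau=0\text{ and }\theta<-1/q).\tag{A}
$$

Here "$<-d/p$" means "$\le0$" if $p=\infty$, and "$<-1/q$" means "$\le0$" if $q=\infty$.

**Theorem 1.** *Let $0<r<\infty$.*

**(a)** *Assume (A) and $X\in L^p$. Then $\|a\|<\infty$ almost surely. Moreover, $\mathbb E\|a\|^r<\infty$ in each of the following cases:*

- *$r<p$;*
- *$r=p$ and $\mathbb E[|X|^p\log^+|X|]<\infty$;*
- *$r>p$ and $\mathbb E|X|^r<\infty$.*

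*If $\mathbb E\exp(c_*|X|^r)<\infty$ for some $c_*>0$, then $\mathbb E\exp(c\|a\|^r)<\infty$ for some $c>0$.*

**(b)** *If $\mathbb P(X\ne0)>0$ and $\|a\|<\infty$ almost surely, then (A) holds.*

**(c)** *Assume (A), (B) and $X\in L^p$. Then almost surely the series converges unconditionally in $\mathcal S'$ to some $f\in B^s_{p,q}$. All of (a) holds with $\|f\|_{B^s_{p,q}}$ in place of $\|a\|$.*

**(d)** *Assume (B), $X\in L^p$, $\mathbb P(X\ne0)>0$ and*

$$
k>\sigma+d/2+\alpha.\tag{B$'$}
$$

*If almost surely the series converges unconditionally in $\mathcal S'$ to an element of $B^s_{p,q}$, then (A) holds.*

### Previous results

The characterization by (A) is the main theorem of Horst, Jahn and Voigtlaender [5, Theorems 3.3–3.5, 4.1, 4.2 and 5.1]. Conditions (B) and (B′) are also theirs. I know of no other proof in this generality.

Earlier work treats more special settings:

- Abramovich, Sapatinas and Silverman [1] treat sparse Gaussian series on $[0,1]$, and Cioica et al. [4] treat such series on bounded domains.
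- Bochkina [3] allows general laws on $[0,1]$. For $1\le p<\infty$, $q\ge1$ and $s>0$, she obtains the almost sure criterion under $\mathbb E|X|^p<\infty$.
- Lassas, Saksman and Siltanen [7] obtain exponential moments on the torus, for $p=q$ and density proportional to $e^{-|x|^p}$.
- Aziznejad and Fageot [2] treat white noise in weighted spaces on $\mathbb R^d$.

### What is new

The main contribution is the proof, which shortens each of the three parts of the argument in [5].

1. **Sufficiency.** In [5], every scale is cut into dyadic shells. A doubly indexed supremum of shell averages is then estimated in separate lemmas for moments, exponential moments and almost sure finiteness (Lemmas 3.1, 3.2, A.6, A.7 and A.9 there). Proposition 2 below replaces all of this, and uses no shells.
2. **Necessity.** The proof in [5] treats finite and infinite $p$ and $q$ separately. It uses a convergence criterion for independent series, the Borel–Cantelli lemma and the Paley–Zygmund inequality. Lemma 3 below replaces this argument, with no cases and no independence.
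3. **Passage to distributions.** The proof in [5] goes through weighted Besov spaces. We use dominated convergence.

For $p=\infty$ our hypotheses are those of [5]. For $p<\infty$ they are weaker, as the table shows. Section 6.1 proves that they are optimal.

| Conclusion under (A) | Assumed integrable in [5] | Assumed integrable here |
|---|---|---|
| almost sure membership | $\lvert X\rvert^p\log^+\lvert X\rvert$ | $\lvert X\rvert^p$ |
| moment of order $r\ne p$ | $\lvert X\rvert^{\max(p,r)+\varepsilon}$ | $\lvert X\rvert^{\max(p,r)}$ |
| moment of order $p$ | $\lvert X\rvert^{p+\varepsilon}$ | $\lvert X\rvert^p\log^+\lvert X\rvert$ |
| exponential moment of order $r$ | $\exp(c_*\lvert X\rvert^{\max(p,r)})$ | $\exp(c_*\lvert X\rvert^r)$ |

For example, the exponential moment theorem of [5] does not apply to Gaussian $X$ when $2<p<\infty$. Theorem 1 applies with $r=2$.

The techniques are classical. Truncating a weighted sum and counting its weights goes back to Jamison, Orey and Pruitt [6]. Integrating a truncated weak-type bound is Wiener's argument for maximal functions [9]. Lemma 3 uses the device behind the Denjoy–Lusin theorem [10, Chapter VI].

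Sections 2–5 contain the complete proof of Theorem 1.

## 2. The meaning of (A)

Put $c_j=2^{j\tau}(j+1)^\theta$. By definition,

$$
\|a\|=\big\|\big(c_j\,2^{-jd/p}\,\omega_{j,m}^{\beta_j}\,\xi_{j,t,m}\big)\big\|_{p,q}.\tag{1}
$$

For each $j$, the cubes $Q_{j,m}=2^{-j}(m+[0,1)^d)$ have volume $2^{-jd}$ and tile $\mathbb R^d$. For $x\in Q_{j,m}$, the numbers $1+|x|$ and $\omega_{j,m}$ agree up to a factor $2$. Hence, uniformly in $j$,

$$
2^{-jd/p}\big\|(\omega_{j,m}^{\beta_j})_m\big\|_{\ell_p}\asymp\big\|(1+|x|)^{\beta_j}\big\|_{L_p(\mathbb R^d)}.
$$

So $\|h\|$ is finite exactly when $(1+|x|)^\beta$ and $(1+|x|)^\gamma$ lie in $L_p$ and $(c_j)\in\ell_q$. Including the conventions for infinite exponents, this says

$$
\text{(A)}\iff\|h\|<\infty.\tag{2}
$$

## 3. Sufficiency

**Proposition 2.** *Assume (A) and $p<\infty$. There are constants $K$ and $C$, independent of the law of $X$, such that for all $u>0$,*

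$$
\mathbb P(\|a\|>Ku)\le C\,u^{-p}\,\mathbb E\big[|X|^p\mathbf 1_{|X|>u}\big].\tag{3}
$$

*Proof.* Put

$$
w_{j,t,m}=2^{-jd}\omega_{j,m}^{p\beta_j},\qquad
g(x)=\Big(\frac{1+|x|}{2}\Big)^{p\max(\beta,\gamma)},\qquad G=\int_{\mathbb R^d}g .
$$

By (A) we have $1\le G<\infty$, and $w_{j,t,m}\le2^{-jd}g(x)$ for $x\in Q_{j,m}$. In particular $\sum_m w_{j,t,m}\le G$.

For $y\ge0$ we have $\sum_{j\ge0}\min(2^{jd},2^{-jd}y^2)\le4y$. Indeed, the terms with $2^{jd}\le y$ and those with $2^{jd}>y$ form two geometric series, each with sum at most $2y$. Since $\#T_j\le2^d$, it follows that for $z\ge0$,

$$
\sum_{i\in J}\min(1,zw_i)^2
\le2^d\int_{\mathbb R^d}\sum_{j\ge0}\min\big(2^{jd},\,2^{-jd}z^2g(x)^2\big)\,dx
\le2^{d+2}Gz.\tag{4}
$$

We prove (3) with $C=2^{d+3}G$. Replacing $X$ by $X/u$, we may take $u=1$. Let $H=\mathbb E[|X|^p\mathbf 1_{|X|>1}]$. We may assume $H\le1$, since otherwise (3) is trivial. Define

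$$
Z_i=|\xi_i|^p\mathbf 1_{|\xi_i|>1},\qquad U_i=\min(1,w_iZ_i),\qquad S_{j,t}=\sum_mU_{j,t,m}.
$$

Then $\mathbb ES_{j,t}\le GH\le G$. The $Z_i$ have a common law with mean $H$, so (4) gives $\sum_i\mathbb EU_i^2\le CH/2$. By Chebyshev's inequality and independence,

$$
\mathbb P(\text{some }U_i=1)+\mathbb P(\text{some }S_{j,t}>G+1)
\le\sum_i\mathbb EU_i^2+\sum_{j,t}\operatorname{Var}S_{j,t}
\le2\sum_i\mathbb EU_i^2\le CH.
$$

Outside these two events we have $U_i=w_iZ_i$ for all $i$. Since $|\xi_i|^p\le1+Z_i$, every row then satisfies

$$
\sum_m w_{j,t,m}|\xi_{j,t,m}|^p\le G+S_{j,t}\le2G+1 .
$$

By (1), this gives $\|a\|\le K:=(2G+1)^{1/p}\|(c_j)_{j,t}\|_{\ell_q}$, and $K$ is finite by (A). ∎

*Proof of Theorem 1(a).* If $p=\infty$, then $\|a\|\le\|X\|_{L^\infty}\|h\|$ almost surely, and (2) gives every claim.

Let $p<\infty$. Letting $u\to\infty$ in (3) shows that $\|a\|<\infty$ almost surely. Now let $\Phi(u)$ be either $u^r$ or $\exp(c_*u^r/2)$. By (3) and Tonelli's theorem,

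$$
\begin{aligned}
\mathbb E\,\Phi(\|a\|/K)&\le\Phi(1)+\int_1^\infty\Phi'(u)\,\mathbb P(\|a\|>Ku)\,du\\
&\le\Phi(1)+C\,\mathbb E\Big[|X|^p\,\mathbf 1_{|X|>1}\int_1^{|X|}\frac{\Phi'(u)}{u^p}\,du\Big].
\end{aligned}
$$

For $\Phi(u)=u^r$, the inner integral is at most a constant times $1$, $\log|X|$ or $|X|^{r-p}$, according as $r<p$, $r=p$ or $r>p$. This gives the three moment statements.

For $\Phi(u)=\exp(c_*u^r/2)$, the inner integral is at most $\Phi(|X|)$. Since $|X|^p\Phi(|X|)$ is at most a constant times $\exp(c_*|X|^r)$, the exponential moment is finite with $c=c_*/(2K^r)$. ∎

## 4. Necessity

**Lemma 3.** *Let $x$ be a deterministic nonnegative array and $y$ a random array on the same countable index set. Suppose that $\mathbb P(|y_i|\ge x_i)\ge\eta>0$ for all $i$. If $\|y\|_{p,q}<\infty$ almost surely, then $\|x\|_{p,q}<\infty$.*

*Proof.* Let $\rho=\min(1,p,q)$. Replacing $x_i,y_i,p,q$ by $x_i^\rho,|y_i|^\rho,p/\rho,q/\rho$, we may assume $y_i\ge0$ and $p,q\ge1$.

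Choose $L<\infty$ such that the event $E=\{\|y\|_{p,q}\le L\}$ has probability at least $1-\eta/2$. Then $\mathbb P(E\cap\{y_i\ge x_i\})\ge\eta/2$, so $\mathbb E[\mathbf 1_Ey_i]\ge\eta x_i/2$ for all $i$. By Minkowski's integral inequality,

$$
\tfrac\eta2\|x\|_{p,q}\le\big\|\mathbb E[\mathbf 1_Ey]\big\|_{p,q}\le\mathbb E\big[\mathbf 1_E\|y\|_{p,q}\big]\le L.\qquad∎
$$

*Proof of Theorem 1(b).* Choose $\delta>0$ with $\mathbb P(|X|\ge\delta)>0$. Let $y$ be the array in (1), and let $x$ be the same array with every $\xi_i$ replaced by $\delta$. Lemma 3 gives $\delta\|h\|<\infty$. By (2), this is (A). ∎

## 5. From coefficients to distributions

Part (c) follows at once from (a) and the wavelet characterization.

Part (d) needs one more step, as pointed out in [5]. The wavelet characterization gives *some* expansion of $f$ with coefficients in $b^s_{p,q}$, and we must show that these coefficients are the $a_i$. As in [5], we compare the two expansions at a lower smoothness.

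For $R\in\mathbb N$, let $e^R$ denote the sequence $e$ with all entries satisfying $|m|>R2^j$ replaced by zero.

**Lemma 4.** *Let $s'>\sigma-k$, and suppose that $e^R\in b^{s'}_{p,\infty}$ for every $R$. If $\sum_ie_i\Psi_i=0$ in $\mathcal S'$, then $e=0$.*

*Proof.* Fix $i_0\in J$. Mollifying $\Psi_{i_0}$ gives functions $\varphi_n\in C_c^\infty$ that converge uniformly to $\Psi_{i_0}$, are bounded in $C^k$, and are supported in one ball.

Because of the supports, there is an $R$ such that $\langle\Psi_{j,t,m},\varphi_n\rangle=0$ for all $n$ whenever $|m|>R2^j$. Moreover, uniformly in all indices,

$$
|\langle\Psi_{j,t,m},\varphi_n\rangle|\lesssim2^{-j(k+d/2)}.
$$

This is clear for $j=0$. For $j\ge1$, the vanishing moments let us subtract from $\varphi_n$ its Taylor polynomial of degree $k-1$ at a point of $\operatorname{supp}\Psi_{j,t,m}$. The remainder is $O(2^{-jk})$ on that support, and $\|\Psi_{j,t,m}\|_{L_1}\lesssim2^{-jd/2}$.

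By Hölder's inequality if $p\ge1$, and by $\|\cdot\|_{\ell_1}\le\|\cdot\|_{\ell_p}$ if $p<1$,

$$
2^{-j(k+d/2)}\sum_{|m|\le R2^j}|e_{j,t,m}|\lesssim2^{-j(k+s'-\sigma)}\,\|e^R\|_{b^{s'}_{p,\infty}}.
$$

The right side is summable over $(j,t)$. Dominated convergence and orthonormality now give

$$
0=\sum_ie_i\langle\Psi_i,\varphi_n\rangle\longrightarrow\sum_ie_i\langle\Psi_i,\Psi_{i_0}\rangle=e_{i_0}.\qquad∎
$$

*Proof of Theorem 1(d).* By (B) and (B′), we can choose $s'$ with

$$
\sigma-k<s'<\min(s,\,-d/2-\alpha).
$$

Let $a^*$ be defined like $a$, from the same $\xi_i$, but with $\beta=\gamma=-d/p-1$. By (a), $a^*\in b^{s'}_{p,\infty}$ almost surely. For $|m|\le R2^j$ we have $1\le\omega_{j,m}\le1+R$, so $|a_i|\le C_R|a_i^*|$. Hence almost surely $a^R\in b^{s'}_{p,\infty}$ for every $R$.

By the wavelet characterization, almost surely $f=\sum_i\tilde a_i\Psi_i$ with $\tilde a\in b^s_{p,q}\subset b^{s'}_{p,\infty}$. Lemma 4, applied to $a-\tilde a$, gives $a=\tilde a$. Thus $\|a\|<\infty$ almost surely, and (b) gives (A). ∎

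This completes the proof of Theorem 1.

## 6. Complements

### 6.1 The hypotheses in Theorem 1(a) are optimal

Let $p<\infty$. By (1), $\|a\|\ge|\xi_{0,t,0}|$. So the exponential hypothesis, and the moment hypothesis for $r>p$, are necessary for every choice of parameters.

For the other hypotheses, take $q=\infty$, $\tau=\theta=0$ and $\beta=\gamma<-d/p$, so that (A) holds. At each scale $j$, keep in (1) only one type $t$ and the $2^{jd}$ shifts $m\in[0,2^j)^d$. For these shifts $\omega_{j,m}^\beta\ge2^\beta$. Write $H(u)=u^{-p}\mathbb E[|X|^p\mathbf 1_{|X|>u}]$. By independence,

$$
\mathbb P(\|a\|>2^\beta u)\ge1-\exp\Big(-\sum_{j\ge0}2^{jd}\,\mathbb P(|X|^p>2^{jd}u^p)\Big)\ge1-\exp\big(-2^{-d}H(u)\big).
$$

The last step uses $\sum_{j\ge0:\,2^{jd}<y}2^{jd}\ge2^{-d}y$ for $y>1$.

If $\mathbb E|X|^p=\infty$, then $H\equiv\infty$, so $\|a\|=\infty$ almost surely. If $\mathbb E|X|^p<\infty$, the lower bound is comparable to $H(u)$ for $u\ge1$, which matches (3). In that case $\mathbb E\|a\|^p<\infty$ forces

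$$
\mathbb E[|X|^p\log^+|X|]=\int_1^\infty u^{p-1}H(u)\,du<\infty .
$$

So none of the hypotheses can be weakened in a statement covering all parameters that satisfy (A).

### 6.2 Sparse series

The paper [5] also has companion results for sparse series (Theorems 3.8, 4.3 and 4.4 there). They follow quickly from (2) and Lemmas 3 and 4.

Let $\theta=0$ and $\mu,\nu\le0$. Let the $\lambda_i$ be independent Bernoulli variables, independent of the $\xi_i$, with means $\varrho_{j,t,m}=2^{j\mu}\omega_{j,m}^\nu$. Write $\lambda a=(\lambda_ia_i)_i$.

**Theorem 5.**

**(a)** *Let $p<\infty$, $0<r<\infty$, $v=\max(p,r)$ and $X\in L^v$. If*

$$
\max(\beta,\gamma)+d/p+\nu/v<0\qquad\text{and}\qquad\tau+\mu/v<0,
$$

*then $\mathbb E\|\lambda a\|^r<\infty$. If $p=\infty$, $X$ is bounded and (A) holds, then $\|\lambda a\|$ is bounded.*

**(b)** *Let $\mu,\nu\ge-d$ and $\mathbb P(X\ne0)>0$. If $\|\lambda a\|<\infty$ almost surely, then*

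$$
\max(\beta,\gamma)+(d+\nu)/p<0\qquad\text{and}\qquad\tau+\mu/p<0,
$$

*where the first inequality is non-strict if $p=\infty$ and the second is non-strict if $q=\infty$.*

*Part (a) holds for the Besov quasi-norm of $\sum_i\lambda_ia_i\Psi_i$ under (B). So does part (b), under (B), (B′) and $X\in L^p$.*

The statement of [5, Theorem 3.8] also admits the case $p=\infty$, $q<\infty$, $\tau=0$. That case must be excluded: $X=1$ and $\mu=\nu=0$ give $\lambda a=h$, and then $\|h\|=\infty$ by (2).

*Proof.* (a) For $p=\infty$, use $|\lambda_ia_i|\le|a_i|$. For $p<\infty$, put $q_1=\min(q,v)$. The triangle inequalities in $L^{v/q_1}$ and $L^{v/p}$ give

$$
\big(\mathbb E\|\lambda a\|^v\big)^{1/v}
\le\Big(\mathbb E\|\lambda a\|_{b^s_{p,q_1}}^v\Big)^{1/v}
\le\|X\|_{L^v}\,\big\|(h_i\varrho_i^{1/v})_i\big\|_{b^s_{p,q_1}}.
$$

The last sequence is $h$ with $\alpha,\beta,\gamma$ replaced by $\alpha+\mu/v$, $\beta+\nu/v$, $\gamma+\nu/v$. Its quasi-norm is finite by (2).

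(b) For $\ell\ge0$, let $D_{j,\ell}$ be the set of $m\in\mathbb Z^d$ with all coordinates in $[(2^\ell-1)2^j,(2^{\ell+1}-1)2^j)$. It has $2^{(j+\ell)d}$ elements, and $2^\ell\le\omega_{j,m}<2^{\ell+1}$ on it.

Choose $\delta>0$ with $\mathbb P(|X|\ge\delta)>0$. Given $(j,t,\ell)$, let $N$ count the $m\in D_{j,\ell}$ with $\lambda_{j,t,m}|\xi_{j,t,m}|\ge\delta$. Then

$$
\mathbb EN\asymp2^{j(d+\mu)+\ell(d+\nu)}\ge1,\qquad \mathbb E[N^2]\le(\mathbb EN)^2+\mathbb EN .
$$

The Paley–Zygmund inequality $\mathbb P(N\ge\mathbb EN/2)\ge(\mathbb EN)^2/(4\mathbb E[N^2])$ therefore bounds $\mathbb P(N\ge\mathbb EN/2)$ below by a positive constant independent of $(j,t,\ell)$. On this event, for a fixed $\kappa>0$,

$$
y_{j,t,\ell}:=2^{j(s+d/2-d/p)}\big\|(\lambda_{j,t,m}a_{j,t,m})_{m\in D_{j,\ell}}\big\|_{\ell_p}
\ge\kappa\,2^{j(\tau+\mu/p)}\,2^{\ell(\beta_j+(d+\nu)/p)}=:x_{j,t,\ell}.
$$

For fixed $j$ the sets $D_{j,\ell}$ are disjoint, so $\|y\|_{p,q}\le\|\lambda a\|<\infty$ almost surely. Lemma 3 gives $\|x\|_{p,q}<\infty$, which is the assertion.

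Finally, the argument of Section 5 applies with $\lambda a$ in place of $a$, because $|\lambda_ia_i|\le|a_i|$. ∎
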